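# Low-rank approximation of Hankel kernels by exponential sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n$-term exponential sum that approximates $f$ gives a rank-$n$ approximation to the kernel $f(x+y)$. This paper proves the converse. For every function analytic on an interval, the best $n$-term exponential sum is as accurate as the rank-$n$ truncated singular value decomposition, up to a power of the logarithm of the error. It is optimal in the same sense among rank-$n$ approximations to the tensor $f(x_1+\dots+x_d)$. For finite Hankel matrices we obtain an Adamjan–Arov–Krein theorem with a polynomial constant, and show that the constant must grow at least linearly. The approximants come from rational interpolation and need no knowledge of the singularities of $f$. As an application we find the exact convergence rates for Cauchy, log-Cauchy and Beta-Cauchy kernels and tensors.

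## 1. Introduction

Kernels of the form $f(x+y)$ are compressed routinely in signal processing, in fast transforms and in high-dimensional computation. We call them *Hankel kernels*. After a change of variables they include $f(x-y)$ and $f(xy)$. Their numerical ranks are often very small, and one would like an explanation that accounts for all of the compression.

Polynomial interpolation explains some of it [17], and displacement structure explains more [4]. Webb [25] showed that if $K(x,\cdot)$ is analytic outside a set $F$ for every $x$, then rational interpolation on $E$ gives rank-$n$ approximations with error $O(R^{-n})$ for every $R<\rho(E,F)$. Here $\rho(E,F)=\exp(1/\operatorname{cap}(E,F))$ is the conformal modulus. In several of his experiments the best approximations converge visibly faster, and he ends by asking for an interpolation scheme that works when $F$ is unknown. Every kernel in those experiments is a function of a sum of variables, in one case after taking logarithms.

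For such kernels there is another source of low rank: if $f(z)\approx\sum_{j=1}^n c_je^{\zeta_jz}$, then $f(x+y)$ is close to a kernel of rank $n$. On a half-line the converse is the theorem of Adamjan, Arov and Krein (AAK) [1]. It says that a Hankel operator lies within $\sigma_{n+1}$ of a Hankel operator of rank at most $n$.

On a finite interval, Beylkin and Monzón [5] observed that about $n$ exponentials give accuracy $\sigma_{n+1}$, and this is the basis of a widely used algorithm (see also [2]). Their error bound, however, is for a sum whose length is comparable to the size of the matrix. Hankel approximants of rank one are studied in [16]. Structure-preserving approximants with a larger rank or an additive error are known for positive semidefinite matrices [14, 15]. I know of no earlier bound that holds for every $f$ and keeps the same rank.

This paper proves such a bound. To see what is gained, consider $\log(x+y)$ on $[1,100]^2$. The bound from Chebyshev interpolation decreases by a factor of $1.33$ per unit of rank, and the bound in [25] by a factor of $4.38$. We show that exponential sums achieve the factor $5.19$, and that no low-rank approximation does better.

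The setting is as follows. For $f\in C[a,b]$, let $\sigma_1(f)\ge\sigma_2(f)\ge\cdots$ be the singular values of the integral operator $\mathcal K$ with kernel $f(x+y)$ on $L^2(a/2,b/2)$, with Lebesgue measure normalised to mass one. Let $\pi_m(f)$ be the error of best uniform approximation by polynomials of degree at most $m$, and put

$$
\varepsilon_n(f)=\inf_{c_j,\zeta_j\in\mathbb C}\ \max_{z\in[a,b]}\Big|f(z)-\sum_{j=1}^n c_je^{\zeta_jz}\Big|,
$$

$$
\tau_n^{(d)}(f)=\inf_{u_{jk}}\ \max_{x\in[a/d,\,b/d]^d}\Big|f(x_1+\dots+x_d)-\sum_{j=1}^n\prod_{k=1}^d u_{jk}(x_k)\Big|,
$$

where the $u_{jk}$ are arbitrary continuous functions. Thus $\tau_n^{(d)}$ is the best error with canonical tensor rank at most $n$.

**Theorem 1.1.** *There is an absolute constant $C$ such that for all $f\in C[a,b]$, $n\ge0$, $m\ge1$ and $d\ge2$,*

$$
\tfrac1{18}\,\sigma_{n+1}(f)\le\tau_n^{(d)}(f)\le\varepsilon_n(f)\le Cm^{32}\big(\sigma_{n+1}(f)+\pi_m(f)\big).\tag{1.1}
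$$

*In particular, if $f$ is analytic in a neighbourhood of $[a,b]$, then*

$$
\varepsilon_n(f)\le C_f\,\sigma_{n+1}(f)\,\log^{32}\!\big(2+1/\sigma_{n+1}(f)\big),\tag{1.2}
$$

*where the right side is read as zero if $\sigma_{n+1}(f)=0$. If $f\in C^\infty[a,b]$, then $\varepsilon_n(f)\le C_{f,\eta}\,\sigma_{n+1}(f)^{1-\eta}$ for every $\eta\in(0,1)$.*

The version for matrices needs no smoothness. Reversing the columns gives the same statement for Toeplitz matrices.

**Theorem 1.2.** *There is an absolute constant $C$ such that for every Hankel matrix $H\in\mathbb C^{N\times N}$ and every $n<N$, some Hankel matrix $H_n$ of rank at most $n$ satisfies*

$$
\|H-H_n\|_2\le C(n+2)N^3\,\sigma_{n+1}(H).
$$

*For $N=6,10,14,\dots$ and $n=N-2$, the factor $C(n+2)N^3$ cannot be replaced by $N/5$.*

So a smooth Hankel kernel is nearly low-rank exactly to the extent that $f$ is nearly an exponential sum. This turns nonlinear approximation problems into questions about singular values, which can often be answered.

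**Theorem 1.3.**

*(i) Let $f$ be analytic in a convex open set $W\supset[a,b]$, and let $\rho=\rho([a,b],\widehat{\mathbb C}\setminus W)$. Then*

$$
\limsup_{n\to\infty}\big(\varepsilon_1(f)\cdots\varepsilon_n(f)\big)^{2/n^2}\le\rho^{-2},
\qquad\text{and so}\qquad
\liminf_{n\to\infty}\varepsilon_n(f)^{1/n}\le\rho^{-2}.
$$

*(ii) Let $0<a<b$ and*

$$
f(z)=g(z)+\int_1^\infty e^{-z\zeta}w(\zeta)\,d\zeta,
$$

*where $g$ is entire. Suppose that for every $\eta>0$ there are positive constants with $\operatorname{Re}w(\zeta)\ge c_\eta e^{-\eta\zeta}$ and $|w(\zeta)|\le C_\eta e^{\eta\zeta}$. Then for every $d\ge2$,*

$$
\lim_{n\to\infty}\varepsilon_n(f)^{1/n}=\lim_{n\to\infty}\tau_n^{(d)}(f)^{1/n}=\lim_{n\to\infty}\sigma_n(f)^{1/n}=\rho([a,b],[-b,-a])^{-1}.\tag{1.3}
$$

Part (i) is the analogue for exponential sums of Gonchar's $\rho^2$ conjecture in rational approximation. We deduce it in the way Parfenov [20] argued from the AAK theorem.

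Section 2 reduces Theorem 1.1 to a lemma about Loewner matrices, which is proved in Section 3. Section 4 proves Theorem 1.3. Section 5 treats matrices and gives the algorithm, and Section 6 contains examples. The lower bound in Theorem 1.2 is proved in the Appendix.

## 2. Proof of the Main Theorem

By an affine change of variable we may take $[a,b]=[0,2]$. The letter $C$ denotes absolute constants. The singular values of $\mathcal K$ are those of the bilinear form

$$
H(u,v)=\int_0^1\!\!\int_0^1 f(x+y)u(x)v(y)\,dx\,dy=\int_0^2f\,(u*v).
$$

An *exponential polynomial of order at most $n$* is a solution of a nontrivial homogeneous linear differential equation with constant coefficients and order at most $n$. Such functions are uniform limits of $n$-term exponential sums, so they may be used to bound $\varepsilon_n$.

**Definition 2.1.** Let $(z_j)_{j\in J}$ be finitely or countably many distinct complex nodes. The *Loewner matrix* with values $\alpha_j$ and derivatives $\beta_j$ is the symmetric matrix

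$$
L_{jk}=\frac{\alpha_j-\alpha_k}{z_j-z_k}\quad(j\ne k),\qquad L_{jj}=\beta_j .
$$

Data sampled from a rational function of type $(n,n)$ give a Loewner matrix of rank at most $n$ [3]. The key step is a stable converse. Its bounds do not involve $\|L\|$, and no gap between singular values is assumed.

**Lemma 2.2.** *Let $L$ be a Loewner matrix that is compact on $\ell^2(J)$, with $\sigma_{n+1}(L)\le1/(3(n+2))$. Put $m_j=\max(1,|z_j|)$, and let $p_j>0$ satisfy $\sum p_j<1$. Then there are a set $I\subset J$ with $|I|\le n$ and a rational function $r$ of type $(n,n)$, with no pole at a node, such that for all $j\in J$,*

$$
|\alpha_j-r(z_j)|\le\frac{25m_j^2}{\sqrt{p_j}},\qquad
|\beta_j-r'(z_j)|\le3+\frac{1875m_j^3}{p_j}\sum_{i\in I\setminus\{j\}}\frac{m_i}{|z_j-z_i|^2}.
$$

We first use it to approximate $f$ in a weak norm.

**Proposition 2.3.** *Let $f\in C[0,2]$, and let $\sigma>0$ satisfy $\sigma\ge\sigma_{n+1}(f)$. There is an exponential polynomial $s$ of order at most $n$ such that*

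$$
\Big|\int_0^2(f-s)\psi\Big|\le C(n+2)^2\,\sigma\,\|\psi^{(7)}\|_2\qquad\text{for all }\psi\in H_0^7(0,2).
$$

*Proof.* By density we may take $\psi\in C_c^\infty(0,2)$. The matrix $L_{jk}=H(e^{2\pi ijx},e^{2\pi iky})$, $j,k\in\mathbb Z$, has the same singular values as $\mathcal K$. Computing the convolutions shows that it is the Loewner matrix with $z_j=j$ and

$$
\alpha_j=\frac1{2\pi i}\int_0^2\operatorname{sgn}(1-t)f(t)e^{2\pi ijt}\,dt,\qquad
\beta_j=\int_0^2\min(t,2-t)f(t)e^{2\pi ijt}\,dt .
$$

Write $\hat\psi(z)=\int\psi(t)e^{-2\pi izt}\,dt$ and $\chi(t)=(1-t)\psi(t)$. We claim that

$$
\int_0^2f\psi=\sum_{j\in\mathbb Z}\big(\beta_j\hat\psi(j)+2\pi i\,\alpha_j\hat\chi(j)\big).\tag{2.1}
$$

For $0<t<1$ put $f_0(t)=f(t)$ and $f_1(t)=f(t+1)$, and define $\psi_0,\psi_1$ likewise. By Parseval's identity the right side of (2.1) is

$$
\int_0^1\Big[\big(tf_0+(1-t)f_1\big)(\psi_0+\psi_1)+(f_0-f_1)\big((1-t)\psi_0-t\psi_1\big)\Big]dt
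=\int_0^1(f_0\psi_0+f_1\psi_1)\,dt,
$$

which proves the claim.

Apply Lemma 2.2 to $L/(3(n+2)\sigma)$ with $p_j=1/(5m_j^2)$. Since $m_i\le2m_j|i-j|$ for $i\ne j$, the sum in the lemma is at most $2nm_j$. Undoing the scaling, we obtain $r$ of type $(n,n)$ with

$$
|\alpha_j-r(j)|+|\beta_j-r'(j)|\le C(n+2)^2\sigma\,m_j^6.\tag{2.2}
$$

Let $A(z)=(1-e^{-2\pi iz})/(2\pi i)$ and define

$$
s(t)=-\sum_{\zeta}\operatorname*{Res}_{z=\zeta}\frac{r(z)e^{-2\pi izt}}{A(z)^2},
$$

summed over the finite poles $\zeta$ of $r$. No pole is an integer, so $s$ is an exponential polynomial of order at most $n$.

On the circles $|z|\in\mathbb N+\frac12$ we have $|A(z)|\ge C^{-1}\max(1,e^{2\pi\operatorname{Im}z})$. For every $k$ we also have $|\hat\psi(z)|=O\big(|z|^{-k}\max(1,e^{4\pi\operatorname{Im}z})\big)$. Hence the residues of $r\hat\psi/A^2$ sum to zero. Since $A(z)^{-2}=(z-j)^{-2}\big(1+2\pi i(z-j)+\cdots\big)$ near an integer $j$, this says that

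$$
\int_0^2s\psi=\sum_{j\in\mathbb Z}\big(r'(j)\hat\psi(j)+2\pi i\,r(j)\hat\chi(j)\big).
$$

Subtract this from (2.1) and use (2.2). The result follows because, by the Cauchy–Schwarz inequality, Parseval's identity and Poincaré's inequality,

$$
\sum_j m_j^6\big(|\hat\psi(j)|+|\hat\chi(j)|\big)\le C\|\psi^{(7)}\|_2 .\qquad\blacksquare
$$

To pass to the uniform norm we mollify, which does not raise the order of an exponential polynomial. We use the $L^2$ Markov inequality [13]: $\|u'\|_{L^2(0,1)}\le Cm^2\|u\|_{L^2(0,1)}$ for polynomials of degree at most $m$.

**Lemma 2.4.** *If $p$ is a polynomial of degree at most $m$, where $m\ge1$, then $\varepsilon_n(p)\le Cm^{32}\sigma_{n+1}(p)$.*

*Proof.* If $n>m$ then $\varepsilon_n(p)=0$, so let $n\le m$.

We first enlarge the interval slightly. Put $\delta=m^{-2}$ and $\tilde p(t)=p((1+\delta)t-\delta)$. By Taylor's formula and Markov's inequality, translation by $\pm\delta/2$ has norm at most $C$ on the polynomials of degree at most $m$ in $L^2(0,1)$. So does the map $Xu(x)=u((1+\delta)x-\delta/2)$. The kernel $\tilde p(x+y)$ is obtained from $p(x+y)$ by applying $X$ in each variable, so

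$$
\sigma_{n+1}(\tilde p)\le C\sigma_{n+1}(p).
$$

The original interval corresponds to $[h,2-h]$, where $h=\delta/(1+\delta)\ge1/(2m^2)$.

Next let $\kappa$ be the polynomial of degree at most $m$ such that

$$
\int_{-1}^1(1-t^2)^7\kappa(t)u(t)\,dt=u(0)\qquad\text{whenever }\deg u\le m.
$$

Put $\phi=(1-t^2)^7\kappa$ on $[-1,1]$ and $\phi=0$ elsewhere. The orthonormal polynomials for this Jacobi weight are uniformly bounded at $0$ [23, Ch. 8], so $\|\phi\|_2^2\le\kappa(0)\le Cm$. Markov's inequality then gives $\|\phi^{(7)}\|_2\le Cm^{29/2}$.

Take $s$ from Proposition 2.3, applied to $\tilde p$ and any $\sigma>\sigma_{n+1}(\tilde p)$. For $x\in[h,2-h]$ put $\psi_x(t)=h^{-1}\phi((t-x)/h)$. Then $\psi_x\in H_0^7(0,2)$ and $\int\tilde p\,\psi_x=\tilde p(x)$. The function $\tilde s(x)=\int s\,\psi_x$ satisfies the same differential equation as $s$, and

$$
|\tilde p(x)-\tilde s(x)|\le C(n+2)^2\sigma\,h^{-15/2}m^{29/2}\le Cm^{32}\sigma .\qquad\blacksquare
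$$

The lower bound for odd $d$ uses Strassen's skew-symmetric flattening [22], which Nie and Ye [19] applied to the exact rank of Hankel tensors.

**Lemma 2.5.** *For every $d\ge2$, $\sigma_{n+1}(f)\le18\,\tau_n^{(d)}(f)$.*

*Proof.* Take a rank-$n$ approximation with uniform error $\tau$. If $d$ is even, set half of the variables equal to $2x/d$ and the rest to $2y/d$. This gives $\sigma_{n+1}(f)\le\tau$.

If $d$ is odd, put $h=1/d$ and merge two groups of $(d-1)/2$ variables in the same way. We obtain a rank-$n$ approximation to $f(x+y+z)$, with error at most $\tau$, for $x,y\in[0,1-h]$ and $z\in\{0,h,2h\}$. On $L^2(0,1-h)^3$ define

$$
\mathcal B(u,v)=\sum_{(i,j,k)}\operatorname{sgn}(i,j,k)\iint f(x+y+kh)\,u_i(x)v_j(y)\,dx\,dy,
$$

summed over the permutations of $(0,1,2)$. The same construction applied to a rank-one tensor gives a form of rank at most two, because a skew-symmetric $3\times3$ matrix is singular. Therefore $\sigma_{2n+1}(\mathcal B)\le2\tau$.

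Extend functions by zero and let $S$ be translation to the right by $h$. The sum defining $\mathcal B$ is the integral of $f$ against the determinant with rows $u$, $v$ and $(1,S,S^2)$, with convolution as the product. Column operations give

$$
\mathcal B(u,v)=H(U_1,V_2)-H(U_2,V_1),\qquad U_1=u_1-Su_0,\quad U_2=u_2-Su_1,
$$

with $V$ defined likewise from $v$.

Every $U\in L^2(0,1)^2$ arises in this way. Take $u_1=U_1$ on $[0,h]$, $u_1=-S^{-1}U_2$ on $[1-2h,1-h]$, and $u_1=0$ elsewhere. The two intervals do not overlap because $h\le1/3$. Then $u_0=S^{-1}(u_1-U_1)$ and $u_2=U_2+Su_1$ are supported in $[0,1-h]$, and $\|u\|\le3\|U\|$.

The form $H(U_1,V_2)-H(U_2,V_1)$ has each singular value of $H$ twice. Hence $\sigma_{n+1}(f)\le9\,\sigma_{2n+1}(\mathcal B)\le18\tau$. ∎

We can now prove Theorem 1.1. The first inequality in (1.1) is Lemma 2.5, and the second holds because $e^{\zeta(x_1+\dots+x_d)}$ has rank one. For the third, let $p$ be a best polynomial approximation to $f$ of degree at most $m$. Then

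$$
\varepsilon_n(f)\le\varepsilon_n(p)+\pi_m(f),\qquad \sigma_{n+1}(p)\le\sigma_{n+1}(f)+\pi_m(f),
$$

and Lemma 2.4 applies.

If $f$ is analytic then $\pi_m(f)$ decays geometrically, and we take $m$ proportional to $\log(2+1/\sigma_{n+1})$. If $f$ is smooth then $\pi_m(f)$ decays faster than any power, and we take $m=\lceil\sigma_{n+1}^{-\eta/32}\rceil$. In either case, if $\sigma_{n+1}=0$ we let $m\to\infty$. ∎

## 3. Pivoting in Loewner matrices

This section proves Lemma 2.2. Small Schur complements in a Loewner matrix control the linearised error of a rational interpolant, that is, the error multiplied by the denominator. The difficulty is to keep the denominator away from zero. We overcome it by pivoting symmetrically, which produces the exact identity (3.3) below.

For a finite set $I\subset J$ write $I'=J\setminus I$, $P=L_{II}$ and $B=L_{I'I}$. If $P$ is invertible, define the symmetric matrix

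$$
\hat L=\begin{pmatrix}-P^{-1}&P^{-1}B^T\\BP^{-1}&L_{I'I'}-BP^{-1}B^T\end{pmatrix}.
$$

Up to signs this is the principal pivot transform of $L$. Tucker's formula [24] states that for finite $S\subset J$,

$$
|\det\hat L_{SS}|=\frac{|\det L_{I\triangle S,\,I\triangle S}|}{|\det L_{II}|},\tag{3.1}
$$

where $\triangle$ is the symmetric difference and an empty determinant equals $1$. The first lemma is the maximal volume principle [12], in the symmetric form used by Mehrmann and Poloni [18].

**Lemma 3.1.** *Under the hypotheses of Lemma 2.2, there is a set $I$ with $|I|\le n$ such that $P$ is invertible and $|\hat L_{jk}|\le\sqrt6$ for all $j,k$.*

*Proof.* Start from $I=\emptyset$. As long as it is possible, replace $I$ by a set $I\triangle S$ of size at most $n+2$, with $|S|\le2$, that more than doubles $|\det L_{II}|$. The determinants are at most $\max(1,\|L\|)^{n+2}$, so the process stops.

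Suppose that $S=\{j\}$, $\{k\}$ and $\{j,k\}$ all respect the size limit. Then (3.1) gives $|\hat L_{jj}|,|\hat L_{kk}|\le2$ and $|\hat L_{jj}\hat L_{kk}-\hat L_{jk}^2|\le2$, so $|\hat L_{jk}|\le\sqrt6$.

Removing indices always respects the limit, so $\|P^{-1}\|\le\sqrt6\,(n+2)$. If $|I|>n$, this would force $\sigma_{n+1}(L)\ge1/(\sqrt6\,(n+2))$, contrary to hypothesis. Thus $|I|\le n$, and every $S$ with $|S|\le2$ respects the limit. ∎

For $x,y\in\mathbb C^2$ write $x\wedge y=x_1y_2-x_2y_1$. With $g_j=(\alpha_j,1)$, the displacement structure of $L$ reads $(z_j-z_k)L_{jk}=g_j\wedge g_k$. Define vectors $v_j\in\mathbb C^2$ and a $\mathbb C^2$-valued rational function $q$ by

$$
\sum_{l\in I}L_{il}v_l=g_i\quad(i\in I),\qquad
v_j=g_j-\sum_{l\in I}L_{jl}v_l\quad(j\notin I),\qquad
q(z)=(1,0)-\sum_{i\in I}\frac{v_i}{z-z_i}.
$$

The first identity below is the familiar fact that pivoting preserves displacement structure [10].

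**Lemma 3.2.** *For any Loewner matrix with $P$ invertible,*

$$
(z_j-z_k)\hat L_{jk}=v_j\wedge v_k\qquad(j,k\in J),\tag{3.2}
$$

$$
q(z_j)\wedge v_j=1\qquad(j\notin I).\tag{3.3}
$$

*Proof.* Each identity involves finitely many nodes, so we may take $J$ finite. Let $G$ and $V$ have rows $g_j$ and $v_j$, let $Z=\operatorname{diag}(z_j)$, and let $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For a block $X$, write $\nabla X=ZX-XZ$ with the appropriate diagonal blocks of $Z$. Then $\nabla L=G\Omega G^T$, and $\nabla$ obeys the product rule. Hence

$$
\begin{aligned}
\nabla(-P^{-1})&=P^{-1}(\nabla P)P^{-1}=V_I\Omega V_I^T,\\
\nabla(BP^{-1})&=G_{I'}\Omega V_I^T-BV_I\Omega V_I^T=V_{I'}\Omega V_I^T,\\
\nabla(L_{I'I'}-BP^{-1}B^T)&=G_{I'}\Omega G_{I'}^T-V_{I'}\Omega V_I^TB^T-BV_I\Omega G_{I'}^T=V_{I'}\Omega V_{I'}^T .
\end{aligned}
$$

With the symmetry of $\hat L$, this proves (3.2).

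For $j\notin I$, the second component of $v_j$ is $1-\sum_{i\in I}\hat L_{ji}$. By (3.2), $q(z_j)\wedge v_j$ equals that component plus $\sum_{i\in I}\hat L_{ji}$, which gives (3.3). ∎

The rational functions of type $(|I|,|I|)$ that match the data on $I$ form a one-parameter family. For $e\in\mathbb C^2$ put $a_i=v_i\wedge e$ and

$$
r(z)=\Big(e_1-\sum_{i\in I}\frac{a_i\alpha_i}{z-z_i}\Big)\Big/\Big(e_2-\sum_{i\in I}\frac{a_i}{z-z_i}\Big).\tag{3.4}
$$

The denominator is $q(z)\wedge e$.

**Lemma 3.3.** *Suppose that $a_i\ne0$ for $i\in I$ and $q(z_j)\wedge e\ne0$ for $j\notin I$. Then $r$ has no pole at a node, and $r(z_i)=\alpha_i$, $r'(z_i)=\beta_i$ for $i\in I$. For $j\notin I$, with $q$ and $q'$ evaluated at $z_j$,*

$$
\Delta_j:=\alpha_j-r(z_j)=\frac{v_j\wedge e}{q\wedge e},\qquad
\beta_j-r'(z_j)=\hat L_{jj}-2\Delta_j\,q'\wedge v_j+\Delta_j^2\,q'\wedge q .\tag{3.5}
$$

*Proof.* For any number $\alpha$,

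$$
(\alpha-r(z))\,\big(q(z)\wedge e\big)=(\alpha,1)\wedge e-\sum_{l\in I}a_l\frac{\alpha-\alpha_l}{z-z_l}.\tag{3.6}
$$

Take $\alpha=\alpha_i$ with $i\in I$, and let $z\to z_i$. The right side tends to $g_i\wedge e-\sum_{l\ne i}L_{il}a_l=\beta_ia_i$, while $q(z)\wedge e\sim-a_i/(z-z_i)$. This gives the interpolation conditions.

Now fix $j\notin I$. For $z$ near $z_j$, put $\alpha(z)=\alpha_j+\beta_j(z-z_j)$ and

$$
v(z)=(\alpha(z),1)-\sum_{l\in I}\frac{\alpha(z)-\alpha_l}{z-z_l}\,v_l,
$$

so that $v(z_j)=v_j$. Apply Lemma 3.2 to the nodes indexed by $I\cup\{j\}$, together with an extra node $z$ carrying the value $\alpha(z)$. Then (3.3) gives $q(z)\wedge v(z)=1$, and differentiating gives $v'\wedge q=q'\wedge v$. Dividing (3.2) by $z-z_j$ and letting $z\to z_j$ gives $v'(z_j)\wedge v_j=\hat L_{jj}$.

Let $\Delta(z)=\alpha(z)-r(z)$. By (3.6), $(v-\Delta q)\wedge e=0$ identically, which is the first formula in (3.5). It also shows that $v-\Delta q$ and its derivative are both multiples of $e$. Therefore

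$$
0=(v-\Delta q)'\wedge(v-\Delta q)=v'\wedge v-2\Delta\,q'\wedge v+\Delta^2\,q'\wedge q-\Delta' .
$$

Setting $z=z_j$ gives the second formula. ∎

*Proof of Lemma 2.2.* Choose $I$ by Lemma 3.1.

*Step 1: removing a degeneracy.* Add a small number $\eta$ to $\beta_i$ for each $i\in I$. The second component of $v_i$ becomes $((P+\eta)^{-1}\mathbf 1)_i$. This is a rational function of $\eta$ that behaves like $1/\eta$ at infinity, so it has finitely many zeros. Since $\hat L$ depends continuously on $\eta$ in operator norm, we can choose $|\eta|\le1$ so that $v_i\ne0$ for all $i\in I$ and $|\hat L_{jk}|\le3$ for all $j,k$. We work with the modified data. The resulting errors at the nodes in $I$ are $0$ and $|\eta|$, which are within the stated bounds.

*Step 2: choosing a norm.* Let $y_j=v_j/m_j$. Since $|z_j-z_k|\le2m_jm_k$, identity (3.2) gives

$$
M:=\sup_{j,k}|y_j\wedge y_k|\le6 .
$$

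We claim that there is a basis $b_1,b_2$ of $\mathbb C^2$, with $b_1\wedge b_2=1$, in which the coordinate vector of every $y_j$ has length at most $5$.

If $M>0$, pick $k,l$ with $|y_k\wedge y_l|\ge M/2$, and divide $y_k$ and $y_l$ by a square root of $y_k\wedge y_l$. By Cramer's rule, each coordinate of $y_j$ in this basis has modulus at most $\sqrt{2M}\le\sqrt{12}$.

If $M=0$, the $y_j$ lie on one complex line. They are bounded, because $\alpha_j=O(m_j)$ when $L$ is bounded. It then suffices to take for $b_1$ a long enough vector on that line.

Let $|\cdot|$ be the norm in which $b_1,b_2$ are orthonormal. Then $|x\wedge y|\le|x||y|$, and (3.3) gives

$$
|v_j|\le5m_j\quad(j\in J),\qquad |q(z_j)|^{-1}\le|v_j|\quad(j\notin I).\tag{3.7}
$$

*Step 3: choosing $e$.* Let $e$ be uniformly distributed on the unit sphere of this norm. For any $x\ne0$, the quantity $|x\wedge e|^2/|x|^2$ is uniformly distributed on $[0,1]$. So with probability at least $1-\sum p_j>0$, every $a_i$ is nonzero and

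$$
|q(z_j)\wedge e|\ge\sqrt{p_j}\,|q(z_j)|\qquad\text{for all }j\notin I .
$$

Fix such an $e$. By (3.5) and (3.7),

$$
|\Delta_j|\le\frac{|v_j|}{\sqrt{p_j}\,|q(z_j)|}\le\frac{|v_j|^2}{\sqrt{p_j}},\qquad
|\beta_j-r'(z_j)|\le3+\frac{3|v_j|^3\,|q'(z_j)|}{p_j}.
$$

Finally, $|v_j|\le5m_j$ and $|q'(z_j)|\le5\sum_{i\in I}m_i|z_j-z_i|^{-2}$. ∎

## 4. Rates of convergence

*Proof of Theorem 1.3(i).* Fix $1<R<\rho$. Choose a bounded convex open set $G\supset[a/2,b/2]$, with closure in $\frac12W$, such that $\rho([a/2,b/2],\widehat{\mathbb C}\setminus G)>R$. By convexity, $f(x+y)$ is bounded and analytic on $G\times G$.

Let $\mathcal R$ be the restriction operator from the Bergman space of $G$ to $L^2(a/2,b/2)$. Expanding the kernel in an orthonormal basis of that space in each variable gives $\mathcal K=\mathcal R\mathcal M\mathcal R^T$ with $\mathcal M$ bounded.

Rational interpolation gives $\sigma_{j+1}(\mathcal R)=O(R^{-j})$. This is the bound of [25] quoted in the Introduction, applied to the kernel $(u,y)\mapsto u(y)$ with $u$ in the unit ball of the Bergman space. By Horn's inequality for products of singular values,

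$$
\sigma_1(f)\cdots\sigma_n(f)\le\|\mathcal M\|^n\prod_{j\le n}\sigma_j(\mathcal R)^2\le e^{O(n)}R^{-n^2}.\tag{4.1}
$$

Now use $\varepsilon_j(f)\le C_{f,\eta}\sigma_{j+1}(f)^{1-\eta}$, and let $\eta\to0$ and $R\to\rho$. ∎

For the rest of this section let $0<a<b$ and $\rho_0=\rho([a,b],[-b,-a])$. The next lemma also follows from Widom's eigenvalue asymptotics [26], but Theorem 1.1 allows a short proof. We use Gonchar's inequality $Z_n(E,F)\ge\rho(E,F)^{-n}$ for Zolotarev numbers [11].

**Lemma 4.1.** *For $f(z)=1/z$ on $[a,b]$, $\liminf\sigma_n(f)^{1/n}\ge\rho_0^{-1}$.*

*Proof.* Choose $x_0,\dots,x_n\in[a/2,b/2]$ to maximise the determinant of the positive definite matrix $M=(1/(x_i+x_j))$. By Cauchy's determinant formula and maximality in $x_j$,

$$
\frac1{(M^{-1})_{jj}}=\max_{x\in[a/2,b/2]}\frac1{2x}\prod_{i\ne j}\Big(\frac{x-x_i}{x+x_i}\Big)^2\ge\frac{Z_n([a,b],[-b,-a])}{b}\ge\frac{\rho_0^{-n}}b .
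$$

The least eigenvalue of $M$ is therefore at least $\rho_0^{-n}/(b(n+1))$. So every singular matrix differs from $M$ in some entry by at least $\rho_0^{-n}/(b(n+1)^2)$. This is a lower bound for $\varepsilon_n(f)$, and Theorem 1.1 transfers it to $\sigma_{n+1}(f)$. ∎

*Proof of Theorem 1.3(ii).* Let $f_0=f-g$. The Hermitian part of its operator has kernel $\int_1^\infty e^{-(x+y)\zeta}\operatorname{Re}w(\zeta)\,d\zeta$. It therefore dominates the positive operator with kernel

$$
c_\eta\,\frac{e^{-(x+y+\eta)}}{x+y+\eta}.
$$

The $n$th singular value of an operator is at least the $n$th eigenvalue of its Hermitian part. Applying Lemma 4.1 on $[a+\eta,b+\eta]$ and letting $\eta\to0$ gives $\liminf\sigma_n(f_0)^{1/n}\ge\rho_0^{-1}$.

Next, $\sigma_n(f)\ge\sigma_{n+k}(f_0)-\sigma_{k+1}(g)$, and $\sigma_k(g)^{1/k}\to0$ because $g$ is entire. Take $k=\lceil\theta n\rceil$ and let $\theta\to0$. With $t_n=-\log\sigma_n(f)$ and $\lambda=\log\rho_0$, we obtain

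$$
t_n\le(\lambda+o(1))\,n .
$$

On the other hand, $f$ is analytic in the right half-plane, for which $\rho^2=\rho_0$ by reflection. So (4.1) gives $\sum_{j\le n}t_j\ge(\lambda/2-o(1))n^2$. Since $t_n$ is nondecreasing, for fixed $\theta\in(0,1)$ we have

$$
(\theta n+1)\,t_n\ge\sum_{(1-\theta)n<j\le n}t_j\ge\frac\lambda2\big(1-(1-\theta)^2\big)n^2-o(n^2).
$$

Letting $\theta\to0$ shows that $t_n/n\to\lambda$. Theorem 1.1 gives the other two limits. ∎

## 5. Computation by rational interpolation

Hankel and Loewner matrices are related by a change of basis [8]. This relation underlies algorithms that fit exponential sums by rational approximation [7], and pivoted elimination on Loewner matrices is used for rational approximation in [9]. Lemma 2.2 gives a scheme of this kind with an error guarantee.

*Proof of the upper bound in Theorem 1.2.* Identify vectors with polynomials of degree less than $N$. Then $u^THv=\ell(uv)$ for some linear functional $\ell$ on polynomials.

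Let $z_j$ be the $N$th roots of unity, $A(z)=z^N-1$, and $u_j=A/(z-z_j)$. The coefficient vectors of the $u_j/\sqrt N$ are orthonormal, so $L_{jk}=\ell(u_ju_k)/N$ has the same singular values as $H$. By partial fractions, $L$ is a Loewner matrix with $\alpha_j=\ell(Au_j)/N$. Hankel matrices, and Loewner matrices on these nodes, both form spaces of dimension $2N-1$. So $H\mapsto L$ is a bijection between them that preserves rank and norm.

If $\sigma_{n+1}(H)=0$, take $H_n=H$. Otherwise scale so that $\sigma_{n+1}(H)=1/(3(n+2))$, and apply Lemma 2.2 with $p_j=1/(2N)$. Since $\sum_{i\ne j}|z_j-z_i|^{-2}=(N^2-1)/12$, we get

$$
|\alpha_j-r(z_j)|\le C\sqrt N,\qquad|\beta_j-r'(z_j)|\le CN^3 .
$$

Let $L_r$ be the Loewner matrix of $r$, which has rank at most $n$. The nodes are at least $4/N$ apart, so every row of the symmetric matrix $L-L_r$ has absolute sum at most $CN^3$. Hence $\|L-L_r\|_2\le CN^3$, and we take for $H_n$ the Hankel matrix corresponding to $L_r$. ∎

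The proof is an algorithm. Given $H$, $n$ and a positive $\sigma\ge\sigma_{n+1}(H)$:

1. Form $L$ by fast Fourier transforms, and divide it by $3(n+2)\sigma$.
2. Select $I$ by the exchanges in Lemma 3.1, reading the determinant ratios from $\hat L$ by (3.1).
3. Carry out the three steps in the proof of Lemma 2.2. A random $e$ is acceptable with probability at least $1/2$.
4. Form the barycentric interpolant (3.4), and transform its Loewner matrix back.

There are at most $(n+2)\log_2(2+\|H\|_2/\sigma)$ exchanges, and each updates $\hat L$ in $O(N^2)$ arithmetic operations. The output has error at most $C(n+2)N^3\sigma$. The nodes and poles are determined by the entries of $H$, with no information about singularities. These statements assume exact arithmetic.

## 6. Examples

For $0<a<b$, the modulus in (1.3) is [4]

$$
\rho_0=\exp\Big(\frac{\pi^2}{\mu(a/b)}\Big),\qquad \mu(a/b)=\log(4b/a)+o(1)\quad\text{as }b/a\to\infty,
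$$

where $\mu$ is the Grötzsch ring function.

### 6.1 Cauchy kernels and tensors

The function $1/z$ satisfies Theorem 1.3(ii) with $w=1$. More generally, $z^{-\nu}$ with $\nu>0$ does so with $w=\zeta^{\nu-1}/\Gamma(\nu)$. The best exponential sums for these functions on $[1,b]$ therefore have error

$$
\exp\Big(-\frac{\pi^2n}{\mu(1/b)}+o(n)\Big).
$$

For comparison, the upper bound of Braess and Hackbusch [6] for $1/z$ has exponent $-\pi^2n/\log(8b)$.

The same rate is exact for canonical rank-$n$ approximation of the Cauchy tensor $1/(x_1+\dots+x_d)$ on $[1/d,b/d]^d$, for every $d\ge2$. Upper bounds for the ranks of such tensors appear in [21]. Theorem 1.1 shows that no choice of one-variable factors improves on the rate given by exponentials.

### 6.2 Log-Cauchy and Beta-Cauchy kernels

The function $-\log z$ differs from $\int_1^\infty e^{-z\zeta}\zeta^{-1}d\zeta$ by an entire function. For $\beta>0$ we also have

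$$
\mathrm B(z,\beta)=\int_0^\infty e^{-z\zeta}(1-e^{-\zeta})^{\beta-1}\,d\zeta .
$$

Theorem 1.3(ii) applies to both. On $E\times E$, for a compact interval $E\subset(0,\infty)$, the kernels $\log(x+y)$ and $\mathrm B(x+y,\beta)$ have the exact rate $\rho(E,-E)^{-n}$.

The interval bounds in [25] use the smaller modulus $\rho(E,[-\infty,-\min E])$. So the singularities to the left of $-E$ have no effect on the true rate. For $E=[1,100]$, these two moduli are the numbers $5.19$ and $4.38$ in the Introduction.

### 6.3 The twisted Hankel transform kernel

The kernel $\mathrm H_0^{(1)}(xy)e^{-ixy}$ of [25] equals $f(\log x+\log y)$, where $f(z)=\mathrm H_0^{(1)}(e^z)\exp(-ie^z)$. Since $\mathrm H_0^{(1)}(t)$ has the form $g_1(t)+g_2(t)\log t$ with $g_1,g_2$ entire, $f$ continues to an entire function. On a fixed compact interval in $(0,\infty)$, the best errors therefore decay faster than any geometric sequence. By (1.2), they are attained up to logarithmic factors by sums $\sum_{j\le n}c_j(xy)^{\zeta_j}$.

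## 7. Conclusion

For a smooth function on an interval, three errors agree on the logarithmic scale at every rank: that of the best exponential sum, that of the truncated singular value decomposition of $f(x+y)$, and that of the best canonical approximation to $f(x_1+\dots+x_d)$. The proof rests on the identity $q\wedge v=1$, which converts the upper bounds supplied by symmetric pivoting into a lower bound for the denominator of a rational interpolant.

The polynomial factors are surely far from optimal, and I have not tested the algorithm in floating-point arithmetic. Theorem 1.2 places the worst-case constant for finite Hankel matrices between order $N$ and order $N^4$. Its true order remains open, as does the question of whether a polynomial in $n$ alone suffices.

## Appendix. The lower bound in Theorem 1.2

We identify vectors with polynomials as in Section 5, and write $H(u,v)=u^THv$. Let $N=4k-2$ with $k\ge2$, and put

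$$
p=1+z^2+\dots+z^{2k-2},\qquad q=p^2,\qquad U=\operatorname{span}\{q,zq\}.
$$

Then $\deg q=N-2$, $\|p\|^2=k$, $\|q\|^2=(2k^3+k)/3$, and $q$ is orthogonal to $zq$.

Let $H_0(u,v)$ be the coefficient of $z^{N-3}$ in the remainder of $uv$ modulo $q$. This is a real Hankel matrix with kernel $U$. Since $q^2$, $zq^2$ and $z^2q^2$ are linearly independent, there is a real Hankel matrix $H_1$ with

$$
H_1(q,q)=-\|q\|^2,\qquad H_1(q,zq)=0,\qquad H_1(zq,zq)=\|q\|^2 .
$$

First-order perturbation theory gives $\sigma_{N-1}(H_0+tH_1)=t+O(t^2)$ as $t\downarrow0$.

Suppose that Theorem 1.2 holds for $n=N-2$ with a factor $c$. Then there are Hankel matrices $D_t$, with $\|D_t\|_2\le c+O(t)$, such that $H_0+t(H_1-D_t)$ has rank at most $N-2$. For small $t$ its block on $U^\perp$ is invertible, so its Schur complement on $U$ vanishes. That Schur complement is $t(H_1-D_t)|_{U\times U}+O(t^2)$. A limit point $D$ of $D_t$ is therefore a Hankel matrix with $\|D\|_2\le c$ that agrees with $H_1$ on $U\times U$.

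Now $(zq)^2-q^2=(z^{2k-1}p)(zq)-pq$, and every factor has degree less than $N$. Because $D$ is Hankel,

$$
2\|q\|^2=D(zq,zq)-D(q,q)=D(z^{2k-1}p,zq)-D(p,q)\le2c\,\|p\|\,\|q\|.
$$

Hence $c\ge\sqrt{(2k^2+1)/3}>N/5$. ∎

## References

1. V. M. Adamjan, D. Z. Arov and M. G. Krein, Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur–Takagi problem, *Mat. Sb.* 86 (1971).
2. F. Andersson, M. Carlsson and M. V. de Hoop, Sparse approximation of functions using sums of exponentials and AAK theory, *J. Approx. Theory* 163 (2011).
3. A. C. Antoulas and B. D. O. Anderson, On the scalar rational interpolation problem, *IMA J. Math. Control Inform.* 3 (1986).
4. B. Beckermann and A. Townsend, Bounds on the singular values of matrices with displacement structure, *SIAM Rev.* 61 (2019).
5. G. Beylkin and L. Monzón, On approximation of functions by exponential sums, *Appl. Comput. Harmon. Anal.* 19 (2005).
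6. D. Braess and W. Hackbusch, Approximation of $1/x$ by exponential sums in $[1,\infty)$, *IMA J. Numer. Anal.* 25 (2005).
7. N. Derevianko, G. Plonka and M. Petz, From ESPRIT to ESPIRA: estimation of signal parameters by iterative rational approximation, *IMA J. Numer. Anal.* 43 (2023).
8. M. Fiedler, Hankel and Loewner matrices, *Linear Algebra Appl.* 58 (1984).
9. M. A. Gilles and H. Wilber, Low-rank approximation by randomly pivoted LU, arXiv:2601.22344 (2026).
10. I. Gohberg, T. Kailath and V. Olshevsky, Fast Gaussian elimination with partial pivoting for matrices with displacement structure, *Math. Comp.* 64 (1995).
11. A. A. Gonchar, Zolotarev problems connected with rational functions, *Math. USSR-Sb.* 7 (1969).
12. S. A. Goreinov and E. E. Tyrtyshnikov, The maximal-volume concept in approximation by low-rank matrices, *Contemp. Math.* 280 (2001).
13. E. Hille, G. Szegő and J. D. Tamarkin, On some generalizations of a theorem of A. Markoff, *Duke Math. J.* 3 (1937).
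14. M. Kapralov, H. Lawrence, M. Makarov, C. Musco and K. Sheth, Toeplitz low-rank approximation with sublinear query complexity, *Proc. SODA* (2023).
15. M. Kapralov, C. Musco and K. Sheth, Sublinear time low-rank approximation of Hankel matrices, *Proc. SODA* (2026).
16. H. Knirsch, M. Petz and G. Plonka, Optimal rank-1 Hankel approximation of matrices: Frobenius norm and spectral norm and Cadzow's algorithm, *Linear Algebra Appl.* 629 (2021).
17. G. Little and J. B. Reade, Eigenvalues of analytic kernels, *SIAM J. Math. Anal.* 15 (1984).
18. V. Mehrmann and F. Poloni, Doubling algorithms with permuted Lagrangian graph bases, *SIAM J. Matrix Anal. Appl.* 33 (2012).
19. J. Nie and K. Ye, Hankel tensor decompositions and ranks, *SIAM J. Matrix Anal. Appl.* 40 (2019).
20. O. G. Parfenov, Estimates of the singular numbers of a Carleson embedding operator, *Mat. Sb.* 131 (1986).
21. T. Shi and A. Townsend, On the compressibility of tensors, *SIAM J. Matrix Anal. Appl.* 42 (2021).
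22. V. Strassen, Rank and optimal computation of generic tensors, *Linear Algebra Appl.* 52/53 (1983).
23. G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
24. M. J. Tsatsomeros, Principal pivot transforms: properties and applications, *Linear Algebra Appl.* 307 (2000).
25. M. Webb, Low-rank approximation of analytic kernels, arXiv preprint (September 2025).
26. H. Widom, Asymptotic behavior of the eigenvalues of certain integral equations. II, *Arch. Rational Mech. Anal.* 17 (1964).
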